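\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\xx}{\mathbf x}
\newcommand{\scl}{\mathrm{sc}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Chevalley groups of polynomial rings]{Chevalley groups of polynomial rings via a factorization of the loop group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of A.~Stavrova's theorem that
$G(R[x_1,\ldots,x_n])=G(R)E(R[x_1,\ldots,x_n])$ for a locally principal ideal ring $R$ and a simply
connected Chevalley--Demazure group scheme $G$ of isotropic rank $\ge 2$.
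The main step is the factorization $E(A((t)))=E(A[t^{-1}])E(A[[t]])E(A[t^{-1}])$ over a local ring $A$,
which we reduce to the Gauss decomposition of $\SL_2(A)$. The proof needs no stability theorems,
no gluing over the projective line, and no monic inversion.
\end{abstract}

\maketitle

\section{Introduction}

The equality
$$
\SL_N(R[x_1,\ldots,x_n])=\SL_N(R)E_N(R[x_1,\ldots,x_n]),\qquad N\ge 3,
$$
for regular rings $R$ of dimension at most $1$ is a theorem of A.~Suslin~\cite[Corollary 6.5]{Sus}.
F.~Grunewald, J.~Mennicke, and L.~Vaserstein~\cite{GMV} proved its symplectic counterpart over
\emph{locally principal ideal rings}, that is, commutative rings whose localizations at maximal ideals
are principal ideal rings. Over a field, the other Chevalley groups were treated by E.~Abe~\cite{Abe},
with some exceptions, and by A.~Stavrova~\cite{St14}. The general case was settled by
Stavrova in~\cite{St20}. The purpose of this note is to give a simpler proof of her theorem.

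All rings are commutative with $1$. Let $G$ be a Chevalley--Demazure group scheme, i.e.\ a split reductive
group scheme over $\ZZ$, with a fixed pinning and root system $\Phi$. The elementary subgroup
$E(R)\le G(R)$ is generated by the root elements $x_\alpha(r)$, $\alpha\in\Phi$, $r\in R$.
As in~\cite{St20}, \emph{isotropic rank $\ge 2$} means that $\Phi$ has no irreducible component of rank~$1$.
Simply connected groups are understood to be semisimple.

\begin{thm}[Stavrova~\cite{St20}]\label{thm:main}
Suppose that $G$ is simply connected of isotropic rank $\ge 2$, and that $R$ is a locally principal
ideal ring or an Artinian ring. Then for every $n\ge 1$
$$
G(R[x_1,\ldots,x_n])=G(R)E(R[x_1,\ldots,x_n]).
$$
\end{thm}

The proof in~\cite{St20} quotes four substantial results. The first is the monic inversion
theorem~\cite[Lemma 2.7]{St16}, which rests on the gluing theorem over the projective
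line~\cite[Theorem 1.1]{St14}. The others are the surjective stability theorems of M.~Stein and
E.~Plotkin~\cite{Ste78,Plo}, proved type by type, a result of M.~P.~Murthy on $\SL_2$
(see~\cite[Ch.~IV, \S 6]{Lam}), and A.~Stepanov's dilation principle~\cite{Step}.
We quote none of them. Our only input about $G$ is the textbook material listed at the beginning
of~\S~\ref{sec:lgp}, and the only case distinction is a glance at the root systems of rank~$2$.
The first three results are replaced by the Euclidean algorithm and the following factorization.

\begin{thm}\label{thm:fact}
Suppose that $G$ is simply connected of isotropic rank $\ge 2$, and that $A$ is a local ring. Then
$$
E\bigl(A((t))\bigr)=E(A[t^{-1}])\,E(A[[t]])\,E(A[t^{-1}]).
$$
\end{thm}

If an element of $G(A[t^{-1}])$ is factored in this way, its middle factor has to be constant. So
a matrix over $A[x]$ is elementary as soon as it is elementary over $A((1/x))$. On the other hand, if $D$ is
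a Euclidean domain, then so is $D((1/x))$. This allows one to remove the variables one by one.

The closest predecessors of Theorem~\ref{thm:fact} are Stavrova's decomposition of $E(A[t,t^{-1}])$
in~\cite[\S 5]{St14}, which builds on~\cite{Sus,Abe}, and her equality
$E(A((t)))=E(A[[t]])E(A[t,t^{-1}])$ in~\cite[Theorem 3.1]{St16}. Both hold for non-split groups as well.
Our contribution is a short proof of the factorization in the split case, and its direct use
in place of gluing and monic inversion. The proof, given in~\S~\ref{sec:fact}, adapts O.~Tavgen's rank
reduction~\cite{Tav}, in the form used by A.~Smolensky, B.~Sury, and N.~Vavilov~\cite{SSV}, to subgroups
attached to points of an apartment as in~\cite{BT}. For Kac--Moody groups over fields, related Gauss
decompositions are due to J.~Morita and E.~Plotkin~\cite{MP}, and Lemma~\ref{lem:norm} is in the spirit of
the known generation properties of $2$-spherical groups, cf.~\cite{AM}.

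The remaining ingredients are classical, and we include their proofs. Section~\ref{sec:lgp} is the
local--global argument of D.~Quillen and Suslin~\cite{Q,Sus}, see also~\cite{Abe,Step}.
The two facts on Euclidean domains in~\S~\ref{sec:main} can be found in~\cite[\S 8]{Stb} and~\cite{Sam,Dr}.
Passing from $D$ to $D((t))$ was used for groups over Laurent polynomial rings by
V.~Kopeiko~\cite{Kop} and Stavrova~\cite{St24}.

We also recover the version of Theorem~\ref{thm:main} for groups that are not simply connected~\cite{St20}.

\begin{cor}\label{cor:non-sc}
The conclusion of Theorem~\ref{thm:main} holds for every Chevalley--Demazure group scheme $G$ of isotropic
rank $\ge 2$, provided that all localizations of $R$ at maximal ideals are principal ideal domains.
In particular, it holds over Dedekind domains.
\end{cor}

\section{A local--global principle}\label{sec:lgp}

From now on $G$ has isotropic rank $\ge 2$. It is an affine scheme of finite type over $\ZZ$.
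Let $T$ be its split maximal torus, and let $B=TU$ and $TU^-$ be the standard opposite Borel subgroups.
We use the following standard facts, see~\cite{SGA3,Stb} and, for (b),~\cite[Theorem 5.2.2]{Car}.

\begin{enumerate}
\item[(a)] One has $\tau x_\alpha(r)\tau^{-1}=x_\alpha(\alpha(\tau)r)$ for $\tau\in T(R)$. There is a homomorphism
$\varphi_\alpha\colon\SL_2\to G$ that sends the upper and lower elementary matrices to $x_\alpha(r)$ and
$x_{-\alpha}(r)$, and diagonal matrices into $T$.
\item[(b)] For roots $\beta\ne\pm\gamma$ the Chevalley commutator formula holds:
$$
[x_\beta(a),x_\gamma(b)]=\prod_{i,j\ge 1,\ i\beta+j\gamma\in\Phi}x_{i\beta+j\gamma}(C_{ij}a^ib^j),\qquad C_{ij}\in\ZZ.
$$
If $\beta-\gamma\notin\Phi$ and $\beta+k\gamma\in\Phi$, then $C_{1k}=\pm1$.
\item[(c)] The big cell $U^-\times T\times U$ is an open subscheme of $G$. The groups $U(R)$ and $U^-(R)$
lie in $E(R)$, and so does $T(R)$ if $G$ is simply connected.
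\item[(d)] For a field $K$ and a simple root $\alpha$, the set $P_\alpha=\varphi_\alpha(\SL_2(K))B(K)$ is a subgroup,
and these subgroups generate $G(K)$.
\end{enumerate}

The assumption on the rank is used only through the next lemma.

\begin{lem}\label{lem:root}
Every root $\alpha$ can be written as $\alpha=\beta+k\gamma$, where $k\in\{1,2\}$ and $\beta,\gamma$ are linearly
independent roots with $\beta-\gamma\notin\Phi$. Moreover, one can arrange that either $k=1$, or $k=2$ and
$(-\beta,\alpha-\gamma)$ is another such pair. For any such pair and any elements $a,b$ of a ring,
$$
x_\alpha(ab^k)\in\bigl\langle x_{i\beta+j\gamma}(a^ib^j)\ :\ i,j\ge 0,\ i\beta+j\gamma\in\Phi\setminus\{\pm\alpha\}\bigr\rangle .
$$
\end{lem}
\begin{proof}
Some plane through $\alpha$ meets $\Phi$ in a system of type $A_2$, $B_2$, or $G_2$.
A root of $A_2$, or a short root of $B_2$ or $G_2$, is the sum of the two simple roots of a suitable base.
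A long root of $G_2$ is the sum of two long roots. In these cases we take $k=1$.
A long root of $B_2$ can be written as $e_1+e_2=(e_1-e_2)+2e_2=(e_2-e_1)+2e_1$, which gives the two pairs
with $k=2$. For the last claim, solve the formula in (b) for the factor $x_\alpha(\pm ab^k)$.
By linear independence, no other factor belongs to $\pm\alpha$.
\end{proof}

For an ideal $I$ of a ring, $E(I)$ denotes the group generated by all $x_\alpha(c)$ with $c\in I$.

\begin{lem}\label{lem:dil}
Let $S$ be a ring, and let $F(w)\in E(S[w])$ satisfy $F(0)=1$. Then $F(w^N)\in E(wS[w])$ for some $N\ge 1$.
\end{lem}
\begin{proof}
Put $I_d=w^dS[w]$ for $d\ge 1$. Given a root $\alpha$, let $H$ be the group generated by the $x_\delta(I_d)$ with
$\delta\ne\pm\alpha$. By (b) it is normalized by $x_\alpha(S)$. Lemma~\ref{lem:root}, applied to $\pm\alpha$ with
$a\in I_d$ and $b=w^d$, shows that $E(I_{3d})\le H$. Hence conjugation by $x_\alpha(S)$ maps $E(I_{3d})$ into $E(I_d)$.

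Write $F(w)=\prod_{i=1}^r x_{\alpha_i}(c_i)\,x_{\alpha_i}(wf_i(w))$ with $c_i\in S$, and put
$h_i=x_{\alpha_1}(c_1)\cdots x_{\alpha_i}(c_i)$. Since $h_r=F(0)=1$, we have
$F(w)=\prod_{i=1}^r h_i\,x_{\alpha_i}(wf_i(w))\,h_i^{-1}$. Thus $N=3^r$ works.
\end{proof}

\begin{lem}\label{lem:lgp}
Let $R$ be a ring, $\xx=(x_1,\ldots,x_n)$, and $g\in G(R[\xx])$. If the image of $g$ lies in $E(R_m[\xx])$ for
every maximal ideal $m$ of $R$, then $g\in g(0)E(R[\xx])$.
\end{lem}
\begin{proof}
Put $S=R[\xx,y,z]$ and $F(w)=g(y\xx)^{-1}g\bigl((y+wz)\xx\bigr)\in G(S[w])$. The substitutions $z\mapsto rz$ and
$y\mapsto y+cz$ show that $J=\{c\in R: F(c)\in E(S)\}$ is an ideal of $R$. It suffices to prove that $1\in J$,
for then we can set $y=0$ and $z=1$.

Let $m$ be a maximal ideal of $R$. By Lemma~\ref{lem:dil}, over $S_m[w]$ the element $F(w^N)$ is a product
of root elements with parameters in $wS_m[w]$. Replacing $w$ by $sw$, for a suitable $s\in R\setminus m$,
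clears the denominators of these parameters. So there is $e(w)\in E(wS[w])$ with the same image in $G(S_m[w])$ as
$F(s^Nw^N)$. Both elements equal $1$ at $w=0$. Therefore their coordinates in an affine embedding of $G$ differ by finitely
many polynomials without constant term, all annihilated by some $s'\in R\setminus m$. These polynomials vanish at $w=s'$, so
$F((ss')^N)=e(s')\in E(S)$. Thus $J\not\subseteq m$, and hence $J=R$.
\end{proof}

\section{Factorization over Laurent series}\label{sec:fact}

In this section $G$ is simply connected, $A$ is a local ring, and $L=A((t))$. For $r\in\RR$, let $L_{>r}$
(resp.\ $L_{<r}$) be the set of series in which only powers $t^l$ with $l>r$ (resp.\ $l<r$) occur. Then
\begin{equation}\label{eq:mult}
L_{>r}L_{>s}\subseteq L_{>r+s},\qquad L_{<r}L_{<s}\subseteq L_{<r+s}.
\end{equation}

We regard the roots as linear forms on the real vector space $V$ dual to their span. The hyperplanes
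$\{p\in V:\alpha(p)=n\}$, where $\alpha\in\Phi$ and $n\in\ZZ$, are called \emph{walls}. A point lying on no wall is
\emph{regular}. To each $p\in V$ we attach two subgroups and a subset of $E(L)$:
\begin{gather*}
U_p^+=\bigl\langle x_\delta(L_{>\delta(p)}):\delta\in\Phi\bigr\rangle,\qquad
U_p^-=\bigl\langle x_\delta(L_{<\delta(p)}):\delta\in\Phi\bigr\rangle,\\
X_p=U_p^-\,U_p^+\,T(A)\,U_p^-.
\end{gather*}
We will see that $X_p$ is the same for all regular $p$, and deduce that it is the whole of $E(L)$.

\begin{lem}\label{lem:norm}
Suppose that $q\in V$ lies on the wall $\alpha=n$ and on no other wall. Then $U_q^+$ and $U_q^-$ are
normalized by the group $M$ generated by
$$
Y^+=x_\alpha(At^n),\qquad Y^-=x_{-\alpha}(At^{-n}),\qquad\text{and}\qquad T(A).
$$
\end{lem}
\begin{proof}
Let $H\le U_q^+$ be generated by the $x_\delta(L_{>\delta(q)})$ with $\delta\ne\pm\alpha$. By (a), (b),
and~\eqref{eq:mult}, $M$ normalizes $H$. We claim that $H=U_q^+$. Since $(\alpha,n)$ and $(-\alpha,-n)$ play the
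same role, it is enough to show that $x_\alpha(f)\in H$ for $f\in L_{>n}$.

Write $\alpha=\beta+k\gamma$ as in Lemma~\ref{lem:root}. By the assumption on $q$, neither $\beta(q)$ nor $\gamma(q)$
is an integer. Let $\gamma(q)=l-\eps$ with $l\in\ZZ$ and $0<\eps<1$, so that $\beta(q)=n-kl+k\eps$.
We may assume that $k\eps<1$. Indeed, if $k=2$, then $\eps\neq 1/2$ because $\beta(q)\notin\ZZ$, and passing to the pair
$(-\beta,\alpha-\gamma)$ replaces $\eps$ by $1-\eps$.

Put $a=t^{-kl}f$ and $b=t^l$. Then $b\in L_{>\gamma(q)}$. Also $a\in L_{>\beta(q)}$, since all exponents in $a$ are at least
$$
n+1-kl=\beta(q)+1-k\eps>\beta(q).
$$
By Lemma~\ref{lem:root} and~\eqref{eq:mult}, $x_\alpha(f)=x_\alpha(ab^k)\in H$.

The argument for $U_q^-$ is the same with the inequalities reversed: one writes $\gamma(q)=l+\eps$ with $0<k\eps<1$, and for
$f\in L_{<n}$ the exponents in $a$ are at most $n-1-kl=\beta(q)-1+k\eps<\beta(q)$.
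\end{proof}

\begin{lem}\label{lem:wall}
The set $X_p$ is the same for all regular points $p$.
\end{lem}
\begin{proof}
The groups $U_p^\pm$ do not change while $p$ moves without meeting a wall. Any two regular points are joined by a path
that crosses finitely many walls, one at a time. So let $q$, $\alpha$, $n$, $Y^\pm$, $M$ be as in Lemma~\ref{lem:norm}.
It suffices to show that
\begin{equation}\label{eq:wall}
X_p=M\,U_q^-\,U_q^+\,U_q^-
\end{equation}
for all regular $p$ close to $q$. Replacing $(\alpha,n)$ by $(-\alpha,-n)$ does not change the right-hand side,
so we may assume that $\alpha(p)<n$.

Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(A)$. Since $A$ is local, $d$ or $b+d$ is a unit.
So, after a left multiplication by a lower elementary matrix, $d$ is a unit, and then
$$
\begin{pmatrix}a&b\\c&d\end{pmatrix}=
\begin{pmatrix}1&b/d\\0&1\end{pmatrix}
\begin{pmatrix}1/d&0\\0&d\end{pmatrix}
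\begin{pmatrix}1&0\\c/d&1\end{pmatrix}.
$$
The homomorphism
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto
\varphi_\alpha\left(\begin{smallmatrix}a&bt^n\\ct^{-n}&d\end{smallmatrix}\right)$
therefore has image in $Y^-Y^+T(A)Y^-$. This image contains $\langle Y^+,Y^-\rangle$, and $T(A)$ normalizes $Y^\pm$. Hence
$M=Y^-Y^+T(A)Y^-$.

Comparing generators, we see that $U_p^\pm=\langle Y^\pm,U_q^\pm\rangle$. Now Lemma~\ref{lem:norm} gives
$U_p^\pm=Y^\pm U_q^\pm$, and allows us to move the factors from $M$ to the left:
$$
X_p=Y^-U_q^-\cdot Y^+U_q^+\cdot T(A)\cdot Y^-U_q^-=Y^-Y^+T(A)Y^-\cdot U_q^-U_q^+U_q^-.
$$
This is~\eqref{eq:wall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
Let $X$ be the common value of $X_p$ at regular points. If $f$ is a Laurent polynomial, then $x_\alpha(f)\in U_p^-$ for any
regular $p$ with $\alpha(p)$ large enough. Since $U_p^-X_p=X_p$, we get
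\begin{equation}\label{eq:stable}
x_\alpha(f)X\subseteq X\qquad\text{for all }\alpha\in\Phi,\ f\in A[t,t^{-1}].
\end{equation}
Now fix a regular $p$ with $|\delta(p)|<1$ for all $\delta\in\Phi$. Then
$$
U_p^-\le E(A[t^{-1}]),\qquad E(tA[[t]])\le U_p^+\le E(A[[t]]).
$$
As $T(A)\le E(A)$, it remains to show that $X=E(L)$. Since $1\in X$, this follows once~\eqref{eq:stable} is extended to all $f\in L$.

Take $g\in X$ and write $g=ug'$ with $u\in U_p^-$ and $g'\in U_p^+T(A)U_p^-$. By Lemma~\ref{lem:dil} with $S=L[z]$,
for some $N$ the element $u^{-1}x_\alpha(w^Nz)u$ is a product of root elements with parameters in $wL[z,w]$.
These parameters have only finitely many coefficients in $L$. So there is $d\ge1$ such that they all specialize into
$tA[[t]]$ under $w\mapsto t^d$, $z\mapsto c$, for every $c\in A[[t]]$. Write $f=f_0+t^{dN}c$ with $f_0\in A[t,t^{-1}]$ and $c\in A[[t]]$.
Then $v=u^{-1}x_\alpha(t^{dN}c)u$ lies in $U_p^+$, and by~\eqref{eq:stable}
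$$
x_\alpha(f)g=x_\alpha(f_0)\,uvg'\in x_\alpha(f_0)X\subseteq X.\qedhere
$$
\end{proof}

\begin{cor}\label{cor:int}
For a local ring $A$ one has $G(A[t^{-1}])\cap E\bigl(A((t))\bigr)=E(A[t^{-1}])$.
\end{cor}
\begin{proof}
Write an element of the intersection as $uvu'$ with $u,u'\in E(A[t^{-1}])$ and $v\in E(A[[t]])$. The coordinates of $v$ lie in
$A[t^{-1}]\cap A[[t]]=A$. So $v$ equals its value at $t=0$, which belongs to $E(A)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Except in the proof of Corollary~\ref{cor:non-sc}, $G$ is still simply connected.
We count fields and discrete valuation rings among Euclidean domains.

\begin{lem}\label{lem:euc}
If $D$ is a Euclidean domain, then $G(D)=E(D)$, and $D((t))$ is again a Euclidean domain.
\end{lem}
\begin{proof}
Let $K$ be the fraction field of $D$. By the Euclidean algorithm, any matrix in $\SL_2(K)$ can be made upper triangular by
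a left multiplication by an element of $E_2(D)$. So the set $Z=E(D)B(K)$ contains the groups $P_\alpha$ of~(d), and
$ZP_\alpha=E(D)P_\alpha\subseteq Z$. Hence $Z=G(K)$. Since $B$ is closed in $G$, we have $G(D)\cap B(K)=B(D)$.
Thus $G(D)=E(D)B(D)=E(D)$ by~(c).

Define the Euclidean norm of a non-zero series to be the norm of its lowest coefficient. To divide $f$ by $h\neq0$,
divide the lowest coefficient of $f$ by that of $h$, and subtract from $f$ the corresponding multiple $ct^lh$.
If the remainder in $D$ is non-zero, it is the lowest coefficient of $f-ct^lh$, and we are done. Otherwise the order in $t$
has increased, and we repeat. If no non-zero remainder ever occurs, the monomials $ct^l$ sum to an exact quotient $f/h\in D((t))$.
\end{proof}

\begin{thm}\label{thm:euc}
For every Euclidean domain $D$ and every $n\ge0$ one has
$$
G(D[x_1,\ldots,x_n])=E(D[x_1,\ldots,x_n]).
$$
\end{thm}
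\begin{proof}
We use induction on $n$, for all $D$ at once. The case $n=0$ is Lemma~\ref{lem:euc}. For $n\ge1$ put
$A=D[x_1,\ldots,x_{n-1}]$ and $t=x_n^{-1}$, so that
$$
A[x_n]\subseteq D((t))[x_1,\ldots,x_{n-1}]\subseteq A((t)).
$$
Let $g\in G(A[x_n])$. By the induction hypothesis for the Euclidean domain $D((t))$, it is elementary over the middle ring.
Hence it is elementary over $A_m((t))$ for every maximal ideal $m$ of $A$, and so over $A_m[x_n]$ by Corollary~\ref{cor:int}.
Lemma~\ref{lem:lgp} gives $g\in G(A)E(A[x_n])$. Finally, $G(A)=E(A)$ by the induction hypothesis for $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lgp} it suffices to show that $G(R[\xx])=E(R[\xx])$ when $R$ is a local principal ideal ring or a local
Artinian ring. In the first case every non-zero element is a unit times a power of a generator of the maximal ideal,
by Krull's intersection theorem. So in both cases either $R$ is a discrete valuation ring or its maximal ideal is nilpotent.
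Thus $R$ has a nilpotent ideal $I$ such that $R/I$ is a Euclidean domain.

Let $g\in G(R[\xx])$. Its reduction modulo $I$ is elementary by Theorem~\ref{thm:euc}, and root elements lift to $R[\xx]$.
So we may assume that $g\equiv1$ modulo $I$. Since $I$ is nilpotent and the big cell is open, $g$ then lies in the big cell.
By~(c), $g\in E(R[\xx])$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:non-sc}]
Let $\pi\colon G^{\scl}\to G$ be the simply connected cover of the derived subgroup. The morphism
$T\times G^{\scl}\to G$, $(\tau,h)\mapsto\tau\pi(h)$, is a torsor under the split torus $\pi^{-1}(T)$.
For a maximal ideal $m$ of $R$, the ring $S=R_m[\xx]$ is factorial, so $\Pic(S)=0$ and this morphism is surjective on $S$-points.
Moreover, $T(S)=T(R_m)$, and $\pi(G^{\scl}(S))=E(S)$ by Theorem~\ref{thm:euc}. Hence $G(S)=T(R_m)E(S)$.
It follows that for any $g\in G(R[\xx])$ the element $g(0)^{-1}g$ is elementary over every $R_m[\xx]$. Now apply
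Lemma~\ref{lem:lgp} to this element.
\end{proof}

\end{document}
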